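# Hyperbinary partitions and fences: a short proof by carrying

Claude

*Autonomous unpublished manuscript*

**Abstract.** McConville, Propp and Sagan proved that the hyperbinary partitions of $n$, ordered by refinement, form a poset isomorphic to the lattice of order ideals of a fence. We give a one-page proof from the definitions. Add up the parts of the partition in binary and record the carries. The requirement that every multiplicity be $0$, $1$ or $2$ says exactly that the positions without a carry form an order ideal. We also give short proofs of the two other headline results of their paper, on $q$-deformed rationals and on matrix products.

## 1. The theorem and its background

A partition is *hyperbinary* if every part is a power of $2$ and no part occurs more than twice. Let $\mathcal H(n)$ be the set of hyperbinary partitions of $n$, ordered by *refinement*: $\mu\le\lambda$ if the parts of $\lambda$ can be subdivided to give the parts of $\mu$. Write $\ell(\lambda)$ for the number of parts of $\lambda$.

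Let $n\ge1$ have binary expansion $b_1b_2\dots b_k$, so that
$$
n=\sum_{i=1}^k b_iw_i,\qquad w_i=2^{k-i},\qquad b_1=1 .
$$
Define $r$ by letting $b_{r+1}$ be the rightmost zero, and put $r=0$ if there is no zero. The *fence* $\mathcal F(n)$ is the poset on $x_1,\dots,x_r$ generated by the relations
$$
x_i<x_{i-1}\ \text{ if } b_i=0,\qquad x_{i-1}<x_i\ \text{ if } b_i=1\qquad(2\le i\le r).
$$
Let $\mathcal J(\mathcal F(n))$ be the set of its lower order ideals, ordered by inclusion.

**Theorem 1** (McConville–Propp–Sagan [7, Theorems 3.16 and 3.17]). *The map*
$$
\lambda\longmapsto I(\lambda)=\{x_i\in\mathcal F(n):\text{ the parts of $\lambda$ smaller than $w_i$ add up to less than $w_i$}\}
$$
*is a poset isomorphism $\mathcal H(n)\to\mathcal J(\mathcal F(n))$. Moreover, $\ell(\lambda)=r+s-|I(\lambda)|$, where $s=b_1+\dots+b_k$.*

For $n=0$ the fence is empty and both posets have one element, so there is nothing to prove.

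### Previous work

The only proof of Theorem 1 that I know of is the original one in [7]. It rests on fifteen preliminary statements, numbered 3.1–3.15, and proceeds as follows:

1. It determines the cover relations and the extreme elements, which had been studied by Brunetti and D'Aniello [2].
2. It characterizes refinement by partial sums of digits, using an induction on depth and height.
3. It proves distributivity using a local criterion for sublattices.
4. It classifies the join-irreducible elements and matches them, case by case, with the principal ideals of the fence.

Frankel [4] later extended distributivity to other bases and multiplicity bounds, using the Björner–Edelman–Ziegler lattice criterion and forbidden sublattices. That argument does not identify the fence. Alekseyev [1] applies Theorem 1, quoting it from [7]. Propp [9, §§2–3] enumerates the filters of closely related fences by recurrences and transfer matrices.

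There is also earlier work without a bound on multiplicities. Latapy [6] showed that the partitions of $n$ into powers of a fixed base form a distributive lattice, using chip-firing counts as coordinates. Kim and Lee [5] showed that embeddability of such partitions is decided by partial sums.

### What is new

The contribution is the proof. The isomorphism is the same as in [7], and our coordinates, the carries, differ from the partial sums of [7] and the firing counts of [6] only by a sign and a translation. Two observations remove the machinery.

* **The fence can be read directly from the bounds on the multiplicities** (Step 2 below). There is no need to find the minimum, prove distributivity, or study join-irreducibles.
* **A refinement may pass through partitions that are not hyperbinary** (Step 3). There is then no need to know the cover relations. The resulting order criterion is equivalent to [7, Proposition 3.5], and the idea is close to [5] and [6].

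The proof uses no lattice theory and no cited result.

## 2. Proof of Theorem 1

**Step 1: the carries.** Let $\lambda\in\mathcal H(n)$, and let $d_i$ be the multiplicity of $w_i$ in $\lambda$. For $0\le i\le k$, let $T_i$ be the sum of the parts smaller than $w_i=2^{k-i}$, and put
$$
c_i=\lfloor T_i/w_i\rfloor .
$$
This is the carry into column $i$ when the parts are added in binary. We have $c_i\in\{0,1\}$ because $T_i\le 2(w_i-1)$. Also $c_0=c_k=0$, because $n<w_0$ and $T_k=0$. By definition, $I(\lambda)=\{x_i:c_i=0\}$.

The parts not counted in $T_i$ are multiples of $w_i$, so $T_i\equiv n\pmod{w_i}$. Hence $T_i=c_iw_i+\sum_{j>i}b_jw_j$. Substituting this into $d_iw_i=T_{i-1}-T_i$ gives
$$
d_i=b_i+2c_{i-1}-c_i\qquad(1\le i\le k).\tag{1}
$$
Since $c_0=0$, the vectors $c$ and $d$ determine each other through (1).

**Step 2: which carry vectors occur.** Take any $0/1$ vector $(c_0,\dots,c_k)$ with $c_0=c_k=0$, and define $d$ by (1). Then $\sum d_iw_i=n$, because the terms involving $c$ telescope. So $c$ is the carry vector of a member of $\mathcal H(n)$ if and only if every $d_i$ lies in $\{0,1,2\}$.

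This fails only when some triple $(b_i,c_{i-1},c_i)$ is $(0,0,1)$, giving $d_i=-1$, or $(1,1,0)$, giving $d_i=3$. Thus the conditions on $c$ are
$$
c_i\le c_{i-1}\ \text{ if } b_i=0,\qquad c_{i-1}\le c_i\ \text{ if } b_i=1\qquad(1\le i\le k).\tag{2}
$$
For $i>r+1$ we have $b_i=1$, and these conditions together say that $c_{r+1}=\dots=c_k=0$. The conditions for $i=1$ and $i=r+1$ then hold automatically, since $c_0=c_{r+1}=0$. The remaining conditions, for $2\le i\le r$, say precisely that $\{x_i:c_i=0\}$ is an order ideal of $\mathcal F(n)$. Therefore $I$ is a bijection onto $\mathcal J(\mathcal F(n))$.

**Step 3: the order.** We must show that $\mu\le\lambda$ if and only if $c_i(\mu)\ge c_i(\lambda)$ for all $i$. Subdividing parts cannot decrease any $T_i$, which proves "only if".

Conversely, suppose that $e_i=c_i(\mu)-c_i(\lambda)\ge0$ for all $i$. We have $e_0=e_k=0$, and (1) gives
$$
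d_i(\lambda)+2e_{i-1}=d_i(\mu)+e_i .\tag{3}
$$
Start from $\lambda$ and, for $i=1,\dots,k$ in turn, cut $e_i$ parts of size $w_i$ in half. When we reach $i$, the number of parts of size $w_i$ is the left side of (3). So there are enough parts to cut, and exactly $d_i(\mu)$ of them remain. No part of size $1$ is cut, since $e_k=0$. The final partition is $\mu$, so $\mu\le\lambda$.

Finally, summing (1) over $i$ gives $\ell(\lambda)=s+\sum_i c_i=s+r-|I(\lambda)|$. $\qquad\blacksquare$

## 3. An example and some consequences

For $n=10$ the binary expansion is $1010$, and the fence is $x_1>x_2<x_3$.

| $\lambda$ | $d_1d_2d_3d_4$ | $c_1c_2c_3$ | $I(\lambda)$ |
|---|---|---|---|
| $8+2$ | $1010$ | $000$ | $\{x_1,x_2,x_3\}$ |
| $8+1+1$ | $1002$ | $001$ | $\{x_1,x_2\}$ |
| $4+4+2$ | $0210$ | $100$ | $\{x_2,x_3\}$ |
| $4+4+1+1$ | $0202$ | $101$ | $\{x_2\}$ |
| $4+2+2+1+1$ | $0122$ | $111$ | $\emptyset$ |

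Step 3 leads from the first row to the last by
$$
8+2\ \to\ 4+4+2\ \to\ 4+2+2+2\ \to\ 4+2+2+1+1 .
$$
The third partition is not hyperbinary. This is harmless, because the definition of refinement involves only the first partition and the last.

Several facts that are proved in [7] on the way to Theorem 1 now follow from it.

* **Distributivity.** $\mathcal H(n)$ is a distributive lattice, since order ideals are closed under union and intersection.
* **Covers.** Going down a cover changes a single $c_i$ from $0$ to $1$. By (1), this replaces adjacent multiplicities $(d_i,0)$ by $(d_i-1,2)$.
* **Extreme elements.** The maximum has $c=0$ and is the binary partition. For $r\ge1$, the minimum has $c_1=\dots=c_r=1$, so its multiplicities are $0,\,b_2+1,\dots,b_r+1,\,2,\,1,\dots,1$.

The same argument also gives Frankel's theorem.

**Theorem 2** (Frankel [4]). *Let $t\ge B\ge2$ and $n\ge1$. The partitions of $n$ into powers of $B$, each used at most $t$ times, form a distributive lattice under refinement.*

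*Proof.* Let $b_1\dots b_k$ be the base-$B$ expansion of $n$, put $w_i=B^{k-i}$, and define $T_i$ and $c_i$ as before. The calculation in Step 1 gives $d_i=b_i+Bc_{i-1}-c_i$. By telescoping as in Step 2, our partitions correspond bijectively to the integer vectors $c$ with $c_0=c_k=0$ and
$$
Bc_{i-1}+b_i-t\ \le\ c_i\ \le\ Bc_{i-1}+b_i\qquad(1\le i\le k).
$$
Step 3, with parts cut into $B$ equal pieces, shows that refinement is the reverse of the componentwise order on these vectors. Both bounds on $c_i$ are increasing functions of $c_{i-1}$, so the set of vectors is closed under componentwise maximum and minimum. It contains $0$, and is therefore a sublattice of the distributive lattice $\mathbb Z^{k+1}$. $\qquad\blacksquare$

## 4. The $q$-rational and matrix theorems

For completeness we prove the two other headline results of [7]. We start from the same recurrence as [7], and the gain is more modest: applying it to whole blocks of digits removes most of the case analysis. This section is independent of Sections 2 and 3.

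Put $h_q(n)=\sum_{\lambda\in\mathcal H(n)}q^{\ell(\lambda)}$, with $h_q(0)=1$ and $h_q(-1)=0$. A hyperbinary partition of an odd number has one part equal to $1$. A hyperbinary partition of an even number has none or two. Deleting these parts and dividing the others by $2$, as Calkin and Wilf do [3], gives
$$
h_q(2n+1)=q\,h_q(n),\qquad h_q(2n)=h_q(n)+q^2h_q(n-1)\qquad(n\ge0).\tag{4}
$$

### The $q$-rationals

Stern's sequence is defined by $\operatorname{fusc}(0)=0$, $\operatorname{fusc}(1)=1$ and
$$
\operatorname{fusc}(2n)=\operatorname{fusc}(n),\qquad \operatorname{fusc}(2n+1)=\operatorname{fusc}(n)+\operatorname{fusc}(n+1).
$$
By (4), $\operatorname{fusc}(n)=h_1(n-1)$. The Calkin–Wilf sequence is $\operatorname{CW}(n)=\operatorname{fusc}(n)/\operatorname{fusc}(n+1)$.

Write $[a]_q=1+q+\dots+q^{a-1}$. Let $x\ge0$ be rational, with continued fraction $[a_1,\dots,a_m]$, where $a_1\ge0$ and the other $a_i$ are positive. The $q$-deformation of Morier-Genoud and Ovsienko [8] is the $m$-term continued fraction
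$$
[x]_q=[a_1]_q+\cfrac{q^{a_1}}{[a_2]_{q^{-1}}+\cfrac{q^{-a_2}}{[a_3]_q+\cfrac{q^{a_3}}{\ddots}}}\ .\tag{5}
$$
The two continued fraction expansions of a positive $x$ give the same value, because $[a+1]_z=[a]_z+z^a$.

**Theorem 3** ([7, Theorem 2.3]). *For all $n\ge0$, we have $[\operatorname{CW}(n)]_q=q\,h_q(n-1)/h_q(n)$.*

*Proof.* Call the right side $f(n)$. Then $f(0)=0$, which settles the case $n=0$. By (4),
$$
f(2n+1)=1+qf(n)\quad(n\ge0),\qquad \frac1{f(2n)}=1+\frac{q^{-1}}{f(n)}\quad(n\ge1).
$$
So appending $a$ ones to a binary expansion changes $f$ to $[a]_q+q^af$. Appending $a$ zeros changes $1/f$ to $[a]_{q^{-1}}+q^{-a}/f$.

Write the binary expansion of $n\ge1$ in runs as $1^{a_m}0^{a_{m-1}}\cdots0^{a_2}1^{a_1}$, where $m$ is odd and only $a_1$ may be zero. Starting from $f(0)=0$ and appending the runs one at a time, we find that $f(n)$ is the right side of (5). At $q=1$ this says that $\operatorname{CW}(n)=[a_1,\dots,a_m]$. Hence $f(n)=[\operatorname{CW}(n)]_q$. $\qquad\blacksquare$

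### The matrices

Put
$$
L=\begin{pmatrix}1&0\\1&q^{-1}\end{pmatrix},\qquad
R=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
v(n)=\begin{pmatrix}q\,h_q(n-1)\\ h_q(n)\end{pmatrix}.
$$
For a binary word $u$, let $A(u)$ be the product obtained by reading $u$ backwards and replacing each $0$ by $L$ and each $1$ by $R$. If $n$ has binary expansion $1u$, put $M(n)=A(u)$.

**Theorem 4** ([7, Theorems 4.2 and 4.3]). *Let $2^p\le n<2^{p+1}$.*

1. *The second column of $M(n)$ is $q^{-p}\,v(n-2^p)$.*
2. *The sum of its two columns is $q^{-p-1}\,v(n)$.*
3. *If $n=2^{p+1}-1$, its first column is $(q^p,0)^{\mathsf T}$. Otherwise write the binary expansion of $n$ as $1^j0u'$, and let $n'$ have binary expansion $1u'$. Then the first column is $q^{2j-p-2}\,v(n')$.*

*Proof.* The recurrence (4) says that $v(2N)=qL\,v(N)$ and $v(2N+1)=qR\,v(N)$ for $N\ge0$. Hence, for a binary word $u$ of length $|u|$ and value $\bar u$,
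$$
A(u)\,v(N)=q^{-|u|}\,v\bigl(2^{|u|}N+\bar u\bigr).\tag{6}
$$
Since $v(0)=(0,1)^{\mathsf T}$ and $v(1)=q\,(1,1)^{\mathsf T}$, parts 1 and 2 are the cases $N=0$ and $N=1$ of (6).

The matrix $R$ multiplies $(1,0)^{\mathsf T}$ by $q$. This proves part 3 for $n=2^{p+1}-1$, where $M(n)=R^p$. Otherwise $M(n)=A(u')LR^{j-1}$, and
$$
LR^{j-1}(1,0)^{\mathsf T}=q^{j-1}(1,1)^{\mathsf T}=q^{j-2}\,v(1).
$$
Now apply (6) with $N=1$ to the word $u'$, which has length $p-j$. $\qquad\blacksquare$
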